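# The Exact Trade-off between Augmentation and Cost for Covering with Hard Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted vertex cover with hard capacities on hypergraphs of rank $f$, when each vertex may carry $\beta$ times its permitted load. Kao, Tu and Lee treated integers $\beta\ge2$. For every rational $\beta>1$ we achieve the cost ratio
$$\rho(f,\beta)=\max\Big\{f,\ \frac{\beta}{\beta-1}(f-1)\Big\}.$$
For $1<\beta\le f$ we prove that every smaller constant is NP-hard to achieve. For $\beta>f$ the ratio matches the known hardness of hypergraph vertex cover. For every $f\ge3$ we also obtain a ratio strictly below $\rho(f,\beta)$ in terms of the maximum degree $\Delta$. Finally, we obtain the ratio $\frac{\beta}{\beta-1}(\ln\Delta+\ln\ln\Delta+O(1))$, which is independent of $f$.

## 1. Introduction

An instance of *vertex cover with hard capacities* (VC-HC) is a hypergraph $(V,E)$ whose edges have size at most $f$, where $f\ge2$. Each edge has a demand $d_e>0$. Each vertex has a weight $w_v\ge0$, a capacity $c_v>0$ and an integer multiplicity $m_v\ge1$. All data are rational.

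An *assignment* consists of numbers $h_{ev}\ge0$, for $v\in e$, with $\sum_{v\in e}h_{ev}=d_e$. The *load* of $v$ is $D_v=\sum_{e\ni v}h_{ev}$. The assignment uses $\lceil D_v/c_v\rceil$ copies of $v$ and costs $\sum_v w_v\lceil D_v/c_v\rceil$. It is *feasible* if $D_v\le m_vc_v$ for all $v$. We assume that a feasible assignment exists, and write OPT for the least cost of one.

A **$(\beta,\gamma)$-cover** is an assignment of cost at most $\gamma\cdot\mathrm{OPT}$ with $D_v\le\beta m_vc_v$ for all $v$. For integer $\beta$, this is the "augmented cover" of [KTL].

### Previous results

Unweighted VC-HC has an $f$-approximation [Kao, Won], as does the weighted problem with unlimited multiplicities [GHKO]. Weighted VC-HC is as hard as set cover, even for $f=2$ [CN]. For unit demands it has a $(1+\ln\Delta)$-approximation [Wol, CN], where $\Delta$ is the maximum number of edges at a vertex.

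Grandoni et al. [GKPS] computed an $(f,f^2)$-cover when $m\equiv1$. The best previous trade-off that I know of is the main theorem of Kao, Tu and Lee [KTL], which gives a
$$\Big(k,\ \big(1+\tfrac1{k-1}\big)(f-1)\Big)\text{-cover for integers }k\ge2 .$$

That theorem needs the additional hypothesis $k\le f$. The last step of its proof (Lemma 11 there) multiplies an upper bound by $f-k$. For $f=2$ and $k=4$, the statement would approximate ordinary vertex cover within $4/3$, which is NP-hard [DS]. Thus [KTL] establishes the ratio $\rho(f,k)$ at the points $k=2,\dots,f$.

The only previous lower bound I know for these covers is the one inherited from hypergraph vertex cover. Approximating that problem within $f-\varepsilon$ is NP-hard for $f\ge4$ [KM]. The same holds for all $f\ge2$ under the Unique Games Conjecture [KR], a proof of which was recently announced [OAI]. At $k=2$, for example, this leaves a gap between $f$ and $2(f-1)$.

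### New results

**Theorem 1 (all augmentation factors).** For every rational $\beta>1$, a $(\beta,\rho(f,\beta))$-cover can be computed in deterministic polynomial time.

This contains the valid range of [KTL]. It also permits an overload of only $1+\varepsilon$, even when $m\equiv1$.

**Theorem 2 (smaller ratios).** Let $\Delta\ge3$ bound the maximum degree, and let $\beta>1$ be rational. There are randomized polynomial-time algorithms that always return an assignment with $D_v\le\beta m_vc_v$ for all $v$, and whose expected cost is at most $\gamma\cdot\mathrm{OPT}$, where

- **(a)** $\gamma=\big(1-c_0\Delta^{-2/(f-2)}\big)\,\rho(f,\beta)$, for $f\ge3$ and an absolute constant $c_0>0$;
- **(b)** $\gamma=\frac{\beta}{\beta-1}\big(\ln\Delta+\ln\ln\Delta+O(1)\big)$, for every $f$.

Part (a) is strictly below the ratio of [KTL] for all $f\ge3$ and $2\le k\le f$. At $k=2$, part (b) replaces $2(f-1)$ by $(2+o(1))\ln\Delta$, for arbitrary demands. The next theorem explains why such savings must vanish as $\Delta$ grows.

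**Theorem 3 (hardness).** Fix $f\ge2$, $\beta>1$ and $\varepsilon\in(0,1)$. Consider feasible $f$-uniform instances without parallel edges, with $d\equiv1$, $m\equiv1$, integer capacities, and weights in $\{0,1\}$. Let $n$ be the number of vertices of weight 1. It is NP-hard to distinguish the following cases.

- **Yes:** $\mathrm{OPT}\le\big(\frac{\beta-1}{\beta(f-1)}+\varepsilon\big)n$.
- **No:** every assignment with $D_v\le\lceil\beta c_v\rceil$ for all $v$ gives positive load to at least $(1-\varepsilon)n$ vertices of weight 1.

The reduction starts from ordinary Label Cover and does not use Unique Games.

**Corollary 4 (the exact trade-off).** Fix $f\ge2$ and a rational $\beta>1$. Assume P $\ne$ NP. If $f\le3$ and $\beta>f$, assume also the Unique Games Conjecture. Then $\rho(f,\beta)$ is the best constant cost ratio achievable in polynomial time under each of the following relaxations.

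1. Loads may be as large as $\beta m_vc_v$.
2. Up to $\lceil\beta m_v\rceil$ copies of $v$ may be bought.
3. Up to $m_v$ copies may be bought, each of capacity $\beta c_v$.
4. Capacities and multiplicities are unchanged, but only $d_e/\beta$ of each demand must be served.

The conclusion of [KTL] notes that simple rounding gives $O(f/\varepsilon)$ under relaxed demands, and asks about the gap to $O(1/\varepsilon)$. If *each* edge may lose an $\varepsilon$ fraction of its demand, item 4 shows that the optimal ratio is exactly $\max\{f,(f-1)/\varepsilon\}$.

### Ideas used from elsewhere

Discarding small LP values and rescaling is the filtering technique of [LV]; see [DKR] for a recent use in capacitated covering. Theorem 2 uses rounding with alteration, as in [SS], and part (b) adapts the scheme of Chekuri and Quanrud [CQ].

The hardness proof uses the zero-weight vertex gadget of [CN], and the biased long code and disjoint-list decoding of [DS, DGKR]. Tests combining blocks of queries from several long codes appear in [GL]. Our entropy estimate follows Marton's coupling method [Mar].

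## 2. Proof of Theorem 1

Let $(x,y)$ be an optimal solution of the standard relaxation
$$\min\sum_v w_vx_v\quad\text{s.t.}\quad \sum_{v\in e}y_{ev}=1,\qquad \sum_{e\ni v}d_ey_{ev}\le c_vx_v,\qquad 0\le y_{ev}\le x_v\le m_v .$$
Its value LP is at most OPT, since a feasible assignment gives the solution $y_{ev}=h_{ev}/d_e$, $x_v=\lceil D_v/c_v\rceil$. Put
$$q=f-1,\qquad b=\min\{\beta,f\},\qquad \sigma=1-1/b,\qquad \rho=q/\sigma .$$
Then $\rho=\rho(f,\beta)$, $\ b\le f\le\rho$, and $\sigma\le q/f$.

For $O\subseteq V$, let $z_e(O)=\sum_{v\in e\cap O}y_{ev}$. Call $O$ *admissible* if $z_e(O)\ge1/b$ for every edge $e$. An admissible set defines an assignment: put $h_{ev}=d_ey_{ev}/z_e(O)$ for $v\in e\cap O$, and $h_{ev}=0$ otherwise.

Let $N_v(O)$ be the number of copies of $v$ that this assignment uses. If $z_e(O)\ge s>0$ for all $e\ni v$, then
$$D_v\le c_vx_v/s\qquad\text{and}\qquad N_v(O)\le \mathbf 1[v\in O]\,\lceil x_v/s\rceil. \tag{1}$$
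Taking $s=1/b$ shows that every admissible set satisfies $D_v\le\beta m_vc_v$.

For $t\in(0,1/\rho]$, let $O_t=\{v:x_v\ge t\}$. Every edge $e$ has a vertex with $x_v\ge y_{ev}\ge1/f\ge t$. So at most $q$ vertices of $e$ lie outside $O_t$, and each of them has $y_{ev}<t$. Hence
$$z_e(O_t)\ge1-qt\ge1/b, \tag{2}$$
and $O_t$ is admissible.

*Threshold rounding* chooses $t$ uniformly from $(0,1/\rho]$ and uses $O_t$. By (1) and (2), $\mathbb E\,N_v(O_t)\le\phi(x_v)$, where
$$\phi(x)=\mathbb E\Big[\mathbf 1[t\le x]\,\Big\lceil\frac{x}{1-qt}\Big\rceil\Big].$$

**Lemma 5.** For all $x\ge0$ we have $\phi(x)\le\rho x$. Moreover, with $H_q=\sum_{i=1}^q1/i$,
$$\phi(x)\le1+\frac{H_q}{\sigma}\Big(x-\frac1b\Big)\qquad\text{for }x\ge 1/b. \tag{3}$$

*Proof.* The variable $s=1-qt$ is uniform on $[1/b,1)$, an interval of length $\sigma$. If $x\le1/b$, the ceiling is at most 1, so $\phi(x)\le\Pr[t\le x]\le\rho x$.

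Now let $x\ge1/b$. Since $1/b\ge1/\rho$, we always have $t\le x$. Therefore
$$\phi(x)=1+\sum_{j\ge1}\Pr[s<x/j].$$
The $j$-th term is continuous in $x$. It has slope $1/(j\sigma)$ on $(j/b,j)$ and slope $0$ elsewhere. Also $\phi(1/b)=1$.

Let $a=\lfloor x\rfloor+1$. Every integer $j$ with $x<j<bx$ satisfies $a\le j<fa$. So, away from its breakpoints, $\phi$ has slope at most
$$\frac1\sigma\sum_{j=a}^{fa-1}\frac1j\le\frac1\sigma\sum_{i=1}^{q}\frac{a}{ia}=\frac{H_q}{\sigma}.$$
This proves (3). Since $H_q\le q$ and $1\le\rho/b$, it also gives $\phi(x)\le\rho x$. ∎

By Lemma 5, threshold rounding has expected cost at most $\rho\cdot\mathrm{LP}$. Every set $O_t$ arises from a threshold in $\{1/\rho\}\cup\{x_v:0<x_v<1/\rho\}$. Trying these at most $|V|+1$ thresholds and keeping the cheapest assignment proves Theorem 1. ∎

**Remarks.**

1. If demands and capacities are integers, integrality of flows gives an integral assignment with loads at most $\lceil D_v\rceil$. It uses no additional copies.
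2. The proof multiplies each $y_{ev}$ by at most $1/(1-qt)\le b\le\rho$. It therefore also applies when demands depend on the serving vertex, when each copy has several resource capacities, and when the objective includes nonnegative linear assignment costs.

## 3. Proof of Theorem 2

### Part (a)

Keep the notation of Section 2, now with $q\ge2$. We construct a second rounding that saves on small $x_v$. We then mix it with threshold rounding, which by (3) has slack on large $x_v$.

Put $\kappa=\Delta^{-1/(q-1)}/500$. Induction on $q\ge2$ gives $4(q+1)6^q\le500^{q-1}$, so
$$\Delta f(6\kappa)^q\le\kappa/4. \tag{4}$$

**The second rounding.** Draw independent uniform variables $U_v\in[0,1]$, and let
$$S=\{v:U_v\le(1-\kappa)\rho x_v\}.$$
Call an edge *bad* if some set of at most $q$ of its vertices has $\sum U_v>q(1-\kappa)^2$. Let $B_v$ be the event that $v$ lies in a bad edge. Use the set
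$$O=S\cup\{v: B_v\text{ holds and }x_v\ge1/\rho\}.$$

To bound the probability that an edge is bad, pad it to size $f$ with independent dummy variables. If it is bad, one of its $f$ subsets of size $q$ has $\sum(1-U_v)<2q\kappa$. By the volume formula for a simplex, this has probability at most $f(2q\kappa)^q/q!\le f(6\kappa)^q$. By (4), $\Pr[B_v]\le\kappa/4$.

**Admissibility.** If $e$ is bad, then $O\supseteq e\cap O_{1/\rho}$, so $z_e(O)\ge1/b$ by (2).

Suppose $e$ is not bad. Each $v\in e\setminus S$ has $y_{ev}\le x_v<U_v/((1-\kappa)\rho)$. So any at most $q$ such vertices have total $y$-value at most
$$q(1-\kappa)/\rho=(1-\kappa)\sigma<q/f .$$
If $e\setminus S$ had $f$ vertices, its $q$ largest $y$-values would sum to at least $q/f$. Hence $|e\setminus S|\le q$, and
$$z_e(O)\ge s_0:=1-(1-\kappa)\sigma=1/b+\kappa\sigma.$$
Thus $O$ is admissible. By (1),
$$N_v(O)\le bx_v+1\le2\rho x_v\qquad\text{whenever }x_v\ge1/\rho. \tag{5}$$

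**Vertices with $x_v\le s_0$.** We claim that
$$N_v(O)\le\mathbf 1[v\in S]+2\rho x_v\mathbf 1[B_v].$$
If $B_v$ fails, apply (1) with $s=s_0$. If $x_v<1/\rho$, apply (1) with $s=1/b$. In the remaining case, apply (5). Taking expectations gives $\mathbb E\,N_v(O)\le(1-\kappa/2)\rho x_v$.

**Vertices with $x_v>s_0$.** Here (5) applies. We also claim that $\phi(x_v)\le(1-\kappa/8)\rho x_v$. Since $H_q\le3q/4$ for $q\ge2$, inequality (3) gives
$$\phi(x_v)\le1+\tfrac34\rho(x_v-1/b).$$

- If $b<2$, then $\rho/b=q/(b-1)>2$. So $\phi(x_v)\le\frac34\rho x_v$.
- If $b\ge2$, then $\sigma\ge1/2$ and $(x_v-1/b)/x_v\ge\kappa\sigma/s_0\ge\kappa/2$. Using $1\le\rho/b$, we get $\phi(x_v)\le\rho x_v-\frac14\rho(x_v-1/b)\le(1-\kappa/8)\rho x_v$.

**The mixture.** Use the second rounding with probability $\kappa/16$, and threshold rounding otherwise. A vertex with $x_v\le s_0$ uses at most $(1-\kappa^2/32)\rho x_v$ copies in expectation. For a vertex with $x_v>s_0$, the expectation is at most
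$$\Big[\big(1-\tfrac{\kappa}{16}\big)\big(1-\tfrac\kappa8\big)+\tfrac\kappa8\Big]\rho x_v=\Big(1-\frac\kappa{16}+\frac{\kappa^2}{128}\Big)\rho x_v\le\Big(1-\frac{\kappa^2}{32}\Big)\rho x_v .$$
This proves (a), with $c_0=1/(32\cdot500^2)$. ∎

### Part (b)

Let $\lambda\ge2$ be the least integer with $2\Delta\lambda\exp(1-\lambda)\le1$. Then $\lambda=\ln\Delta+\ln\ln\Delta+O(1)$. In this part, set
$$b=\min\{\beta,1+\lambda/2\},\qquad\sigma=1-1/b,\qquad\alpha=\lambda/\sigma .$$
Note that $\alpha\ge2b$. Discard the vertices with $x_v=0$. Call $v$ *heavy* if $x_v\ge1/\alpha$, and *light* otherwise.

Each opened vertex will *offer* to serve a fraction of each incident edge. Once the offers to every edge sum to at least 1, we assign the demands without exceeding any offer.

- Every heavy vertex is opened and offers $by_{ev}$. Its load is at most $bc_vx_v\le\beta m_vc_v$. It uses at most $\lceil bx_v\rceil\le\max\{1,2bx_v\}\le\alpha x_v$ copies.
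- Every light vertex is opened independently with probability $\alpha x_v$. An open light vertex offers $a_{ev}=y_{ev}/x_v\le1$. Its load is at most $c_v$, so one copy suffices.

So far the expected cost is at most $\alpha\cdot\mathrm{LP}$.

Fix an edge $e$, and let $L_e$ be its set of light vertices. If $\sum_{v\in L_e}y_{ev}\le\sigma$, the heavy vertices already offer at least $b(1-\sigma)=1$. Otherwise the total light offer $Z$ has mean at least $\alpha\sigma=\lambda$. By independence and the inequality $\lambda^{-a}\le1-a(1-1/\lambda)$ for $a\in[0,1]$,
$$\Pr[Z<1]\le\mathbb E\,\lambda^{1-Z}\le\lambda\exp\big(-(1-1/\lambda)\,\mathbb EZ\big)\le\lambda\exp(1-\lambda)\le\frac1{2\Delta}.$$

If $Z<1$, we repair $e$ as follows. The polytope
$$\Big\{\xi\in[0,1]^{L_e}:\sum_{v\in L_e} a_{ev}\xi_v\ge2\Big\}$$
contains the point $\xi_v=2x_v/\sigma$, because light vertices have $2x_v/\sigma<2/\lambda\le1$. A minimum-weight extreme point has at most one fractional coordinate. Open the vertices whose coordinate equals 1. Together they offer at least 1, and they cost at most $(2/\sigma)\sum_{v\in e}w_vx_v$.

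Each vertex lies in at most $\Delta$ edges, so the expected cost of all repairs is at most $\mathrm{LP}/\sigma$. The expected ratio is therefore at most
$$\frac{\lambda+1}{\sigma}=(\lambda+1)\max\Big\{\frac\beta{\beta-1},\,1+\frac2\lambda\Big\}\le\frac{\beta}{\beta-1}(\lambda+4).\qquad∎$$

## 4. Proof of Theorem 3

A *Label Cover* instance is a bipartite graph with sides $L$ and $R$, in which all vertices of $L$ have the same positive degree. Each edge $uz$, with $u\in L$ and $z\in R$, carries a map $\pi_{uz}:\Sigma\to\Sigma'$. A labeling satisfies $uz$ if $\pi_{uz}$ sends the label of $u$ to the label of $z$. We use the following standard consequence of the PCP and parallel repetition theorems.

**Fact [ALMSS, Raz].** For every $\eta>0$ there are finite alphabets $\Sigma,\Sigma'$ for which it is NP-hard to distinguish fully satisfiable instances from instances in which every labeling satisfies at most an $\eta$ fraction of the edges.

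### 4.1 Parameters

Let $q=f-1$, $\ \sigma=1-1/\beta$ and $\delta=\varepsilon/3$. Choose rationals $p,\theta>0$ with
$$\sigma/q<p<\min\{1/q,\ \sigma/q+\varepsilon\},\qquad qp-4\theta\ge\sigma .$$
Put
$$T=\lceil1/\theta\rceil,\qquad K=\Big\lceil \frac{q^2\ln(1/\delta)}{2\theta^2}\Big\rceil .$$
Apply the Fact with $\eta<\delta/(TK^2)$. This fixes $\Sigma$. Then choose an integer $N\ge1$ with $|\Sigma|\exp(-2N\theta^2)<1$, and put
$$r=TN,\qquad C=\lfloor r(1-qp+3\theta)\rfloor .$$
We have $\theta r\ge1$ and $3\theta\le 1-qp+3\theta\le1/\beta-\theta$. Hence $C\ge1$ and
$$\lceil\beta C\rceil\le r-1. \tag{6}$$
All these parameters are constants. Note that $T$ and $K$ do not depend on $\Sigma$.

### 4.2 A lemma on large set families

For $A\subseteq\Sigma$, let $\mu_p(A)=p^{|A|}(1-p)^{|\Sigma|-|A|}$. A label $\ell\in\Sigma$ *hits* a tuple $(A_1,\dots,A_q)$ if $\ell\in A_1\cup\dots\cup A_q$.

**Lemma 6.** Let $\mathcal F\subseteq2^\Sigma$ satisfy $\mu_p(\mathcal F)\ge\delta$. Then there are a set $J\subseteq\Sigma$ with $1\le|J|\le K$ and a list of $N$ tuples from $\mathcal F^q$ such that every $\ell\notin J$ hits at least $(qp-2\theta)N$ tuples of the list.

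*Proof.* Order $\Sigma$. Let $\nu$ be $\mu_p$ conditioned on $\mathcal F$, and let $A\sim\nu$. Write $p_\ell(A)$ for the conditional probability that $\ell\in A$, given the coordinates of $A$ before $\ell$. Put $g_\ell=\mathbb E\,|p_\ell(A)-p|$.

The chain rule for relative entropy, Pinsker's inequality and Jensen's inequality give
$$\ln\frac1\delta\ \ge\ \mathrm{KL}(\nu\,\|\,\mu_p)=\sum_\ell\mathbb E\,\mathrm{KL}\big(\mathrm{Ber}(p_\ell(A))\,\|\,\mathrm{Ber}(p)\big)\ \ge\ 2\sum_\ell g_\ell^2 .$$
So $J=\{\ell:g_\ell>\theta/q\}$ has at most $K$ elements. If it is empty, add an arbitrary label.

We now generate $A_1,\dots,A_q$ together, one coordinate at a time. At coordinate $\ell$, lay arcs of lengths $p_\ell(A_1),\dots,p_\ell(A_q)$ end to end around a circle of circumference 1. These lengths depend only on coordinates already generated. Draw a fresh uniform point on the circle, and put $\ell$ into $A_j$ exactly when the point lies in arc $j$.

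Each $A_j$ has law $\nu$, so it belongs to $\mathcal F$. Given the earlier coordinates, $\ell$ hits the tuple with probability
$$\min\Big\{1,\sum_jp_\ell(A_j)\Big\}\ \ge\ qp-\sum_j|p_\ell(A_j)-p| ,$$
where we used $qp\le1$. Thus every $\ell\notin J$ hits the tuple with probability at least $qp-qg_\ell\ge qp-\theta$.

Draw $N$ such tuples independently. By Hoeffding's inequality and a union bound, the conclusion fails with probability at most $|\Sigma|\exp(-2N\theta^2)<1$. ∎

### 4.3 The reduction

Choose a constant integer $M\ge qN2^{|\Sigma|}/\delta$ such that every $M\mu_p(A)$ is an integer.

**Paid vertices.** For each $u\in L$, create a *cloud* $P_u$ of $M$ vertices of weight 1. For each $A\subseteq\Sigma$, exactly $M\mu_p(A)$ of them have *type* $A$. Thus $n=M|L|$. A *group* is a set of $q$ vertices in one cloud. A label *hits* a group if it belongs to the type of some member, and *misses* the group otherwise.

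**Tests.** A *test* consists of a vertex $z\in R$, distinct neighbors $u_1,\dots,u_T$ of $z$, and $N$ pairwise disjoint groups in each cloud $P_{u_i}$. It therefore has $r$ groups. The test is *valid* if every $(\ell_1,\dots,\ell_T)\in\Sigma^T$ with $\pi_{u_1z}(\ell_1)=\dots=\pi_{u_Tz}(\ell_T)$ satisfies
$$\sum_{i=1}^T\#\{\text{groups of the test in }P_{u_i}\text{ missed by }\ell_i\}\le C .$$

**Hubs and edges.** For each valid test, create a new *hub* vertex of weight 0 and capacity $C$. For each of the $r$ groups of the test, create an edge consisting of that group and the hub.

All demands and multiplicities are 1, and paid vertices have capacity $|E|+1$. The hypergraph is $f$-uniform and has no parallel edges. The instance is feasible, since the paid vertices can serve all edges. There are $O(|R||L|^T)$ tests, and checking validity takes a constant number of steps. So the reduction runs in polynomial time.

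### 4.4 Completeness

Suppose a labeling satisfies every Label Cover edge. In each cloud $P_u$, select the vertices whose type contains the label of $u$. This selects exactly $pn$ vertices.

Assign each edge containing a selected vertex to such a vertex, and assign every other edge to its hub. By validity, each hub receives at most $C$ edges. Hence $\mathrm{OPT}\le pn\le(\sigma/q+\varepsilon)n$.

### 4.5 Soundness

Suppose every labeling satisfies at most an $\eta$ fraction of the edges. Consider an assignment with $D_v\le\lceil\beta c_v\rceil$ for all $v$. Let $I$ be the set of paid vertices with zero load, and assume for contradiction that $|I|>\varepsilon n=3\delta n$. We construct a valid test whose groups all lie in $I$.

**Step 1: many clouds contain a large unused family.** Let $\mathcal F_u$ be the family of types that occur at least $qN$ times in $I\cap P_u$. Then
$$|I\cap P_u|\le M\mu_p(\mathcal F_u)+qN2^{|\Sigma|}\le M(\mu_p(\mathcal F_u)+\delta).$$
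So the average of $\mu_p(\mathcal F_u)$ over $u\in L$ exceeds $2\delta$. Call $u$ *good* if $\mu_p(\mathcal F_u)\ge\delta$. At least a $\delta$ fraction of $L$ is good.

For each good $u$, Lemma 6 gives a set $J_u$ and $N$ tuples of types. Every type in $\mathcal F_u$ has at least $qN$ representatives in $I\cap P_u$. So these tuples can be realized as $N$ pairwise disjoint groups inside $I\cap P_u$.

**Step 2: some $z\in R$ has $T$ good neighbors whose sets $\pi_{uz}(J_u)$ are pairwise disjoint.** Suppose not. For each $z$ with a good neighbor, take a maximal collection of good neighbors whose sets $\pi_{uz}(J_u)$ are pairwise disjoint. Let $Q_z$ be the union of these sets. Then $|Q_z|\le TK$. By maximality, $Q_z$ meets $\pi_{uz}(J_u)$ for every good neighbor $u$ of $z$.

Independently label each good $u$ by a uniform element of $J_u$, and each such $z$ by a uniform element of $Q_z$. Label the other vertices arbitrarily. Every edge at a good $u$ is satisfied with probability at least $1/(TK^2)$. By regularity on $L$, the expected fraction of satisfied edges is at least $\delta/(TK^2)>\eta$, a contradiction.

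**Step 3: these neighbors give a valid test.** Take $z$ and $u_1,\dots,u_T$ from Step 2, together with their groups from Step 1. Suppose $\ell_1,\dots,\ell_T$ have a common projection. By disjointness, $\ell_i\in J_{u_i}$ for at most one index $i$. By Lemma 6, the number of missed groups is at most
$$N+(T-1)N(1-qp+2\theta)\le r\Big(\frac1T+1-qp+2\theta\Big)\le r(1-qp+3\theta).$$
This number is an integer, so it is at most $C$. The test is therefore valid.

All paid vertices of this test have zero load, so its hub has load $r$. This contradicts (6) and proves Theorem 3. ∎

## 5. Proof of Corollary 4

**Upper bounds.** Take the assignment from Theorem 1, and let $N_v=\lceil D_v/c_v\rceil$. It satisfies relaxations 1 and 2. Moreover,
$$D_v\le\min\{c_vN_v,\ \beta c_vm_v\}\le\beta c_v\min\{N_v,m_v\}.$$
So $\min\{N_v,m_v\}$ copies suffice for relaxation 3. Dividing the assignment by $\beta$ gives a solution for relaxation 4.

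**Lower bounds for $\beta\le f$.** Use the instances of Section 4. A solution under relaxation 1 or 3 is an assignment with loads at most $\beta c_v$. So is a solution under relaxation 4, after trimming each edge to exactly $d_e/\beta$ and multiplying by $\beta$.

For relaxation 2, choose a positive integer $m$ with $\beta m$ integral, and give each hub multiplicity $m$ and capacity $C/m$. This leaves OPT unchanged and again limits hub loads to $\beta C$.

In every case, each paid vertex with positive load costs at least 1. Letting $\varepsilon\to0$ in Theorem 3 rules out every constant below $(f-1)\beta/(\beta-1)=\rho(f,\beta)$.

**Lower bounds for $\beta>f$.** Take a weighted $f$-uniform vertex cover instance, and set $d\equiv1$, $m\equiv1$ and $c\equiv|E|$. Then OPT is the minimum weight of a vertex cover. Under each relaxation, the purchased vertices form a vertex cover. So every constant below $f=\rho(f,\beta)$ is ruled out by [KM] for $f\ge4$, and by [KR] under the Unique Games Conjecture for $f\le3$. ∎
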